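\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\textup{env}}}
\newcommand{\spn}{\overline{\operatorname{span}}}
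\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\nor}[1]{\Vert #1\Vert}

\begin{document}

\title{The Boundary of the Tensor Algebra of a Subproduct System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the C*-envelope of the tensor algebra of every subproduct system of C*-correspondences over a cancellative monoid.
Over $\bZ_+$ this answers a question of Viselter.
The C*-envelope always lies between the Toeplitz and the Cuntz-Pimsner algebra, and its position is governed by one ideal of the coefficient algebra.

In particular the dichotomy of Kakariadis and Shalit for monomial ideals of finite type holds for all homogeneous ideals in noncommuting variables, and the generators of the ideal decide which case occurs.
For these ideals we determine the boundary representations and characterise hyperrigidity.
For monomial ideals hyperrigidity is equivalent to finite type.
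We also show that algebraic isomorphisms of the related tensor algebras are continuous.
\end{abstract}

\maketitle

\section{Introduction}

A nonselfadjoint operator algebra generates many C*-algebras.
The smallest of them, its C*-envelope, plays the role of the \v{S}ilov boundary of a function algebra \cite{Arv69,Ham79}.
When the operator algebra is built from algebraic or dynamical data, two problems arise.

\begin{quote}
\noindent{\bf Problem 1.} Describe the C*-envelope directly in terms of the data.

\noindent{\bf Problem 2.} Decide which of its representations are determined by their values on the operator algebra.
\end{quote}

\noindent We solve the first problem for tensor algebras of subproduct systems, and the second for those that come from homogeneous ideals in noncommuting variables.

\subsection*{Motivation}

For product systems the first problem is well understood.
Katsoulis and Kribs \cite{KatKri06} show that the C*-envelope of the tensor algebra of a C*-correspondence is its Cuntz-Pimsner algebra in the sense of Katsura \cite{Kat04}.
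Sehnem \cite{Seh22} extends this to product systems over submonoids of groups.
Brix, Bruce and Dor-On \cite{BBD23} treat the operator algebras of cancellative right LCM monoids, which need not embed in groups.

A subproduct system $X$ \cite{ShaSol09} has a tensor algebra $\A_X$, a Toeplitz algebra $\ca(T)$ and, over $\bZ_+$, a Cuntz-Pimsner algebra $\O(X)$ \cite{Vis12}.
Here $\cenv(\A_X)$ need not be $\O(X)$.
For example it is $\ca(T)$ for the commutative systems of Davidson, Ramsey and Shalit \cite{DRS11}.
Viselter \cite[Section 6, Question 4]{Vis12} asked for a general description, and the answers so far concern particular classes.

Kakariadis and Shalit \cite[Theorem 7.6]{KakSha19} consider a monomial ideal \emph{of finite type} in $\bC\sca{x_1,\dots,x_d}$, with set of allowable words $\Lambda^*$.
They prove that $\cenv(\A_X)$ is either $\ca(T)$ or $\O(X)=\ca(T)/\K(\F_X)$.
It is the quotient if $\Lambda^* i\subseteq\Lambda^*$ for some letter $i$.
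It is $\ca(T)$ if there are allowable words $\mu_1,\dots,\mu_d$ \emph{of the same length} with every $\mu_i i$ forbidden.
They ask whether finite type can be removed from the dichotomy, and from the hyperrigidity result on which its proof rests \cite[Question 7.10]{KakSha19}.

Dor-On and Markiewicz \cite{DorMar17} show that for finite irreducible stochastic matrices the C*-envelope lies between $\ca(T)$ and $\O(X)$, and may differ from both.
Recently Dor-On, Gekhtman and Prudnikov \cite{DGP26} used space-time Martin boundaries to prove that it is the Toeplitz algebra for lazy finitely supported random walks on groups.

\subsection*{Main results}

Let $X$ be a subproduct system over a cancellative monoid $P$ with coefficient algebra $A$.
The creation operators $T_\xi$ on the Fock module $\F_X$ have \emph{defects}
\[
D_\xi=\phi(\sca{\xi,\xi})-T_\xi^*T_\xi\geq0,
\]
where $\phi$ is the left action.
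Each right ideal $I$ of $P$ determines an ideal $K_I$ of $A$.
For $I\neq P$ it consists of the elements whose action on the fibres over $I$ is dominated by defects.
A finite family $F$ of right ideals then gives a submodule $\F_F$ of $\F_X$ (Definition \ref{D:modules}).
Our main result is that the quotient map $\pi\colon\ca(T)\to\cenv(\A_X)$ satisfies
\[
\nor{\pi(x)}=\inf_F\nor{x|_{\F_F}}\qquad\text{for all }x\in\ca(T)
\]
(Theorem \ref{T:main}).
No faithfulness, compactness or finite generation is assumed, and $P$ need not embed in a group.
Left cancellation is needed to define the $T_\xi$, and the formula fails without right cancellation (Example \ref{E:cancel}).

For $P=\bZ_+$ a single ideal $K_X$ of $A$ suffices (Theorem \ref{T:N}).
There are always canonical $*$-epimorphisms
\[
\ca(T)\longrightarrow\cenv(\A_X)\longrightarrow\O(X),
\]
and one of them is injective whenever $A$ is simple.
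For an arbitrary homogeneous ideal $\I$ of $\bC\sca{x_1,\dots,x_d}$ we obtain the following.
\begin{enumerate}
\item[{\bf (a)}] The C*-envelope is $\ca(T)/\K(\F_X)$ if, after a linear change of variables, $\I$ has generators in which no monomial ends in $x_d$. Otherwise it is $\ca(T)$ (Theorem \ref{T:dichotomy}).
\item[{\bf (b)}] The algebra $\A_X$ is hyperrigid if and only if $\ca(T)=\spn\,\A_X\A_X^*$, if and only if the projections that define $X$ satisfy an asymptotic angle condition (Theorem \ref{T:hyper}).
\item[{\bf (c)}] If $\I$ is monomial then the conditions in (b) hold if and only if $\I$ is of finite type (Corollary \ref{C:finite}).
\end{enumerate}
Thus both extra hypotheses can be removed from the dichotomy of Kakariadis and Shalit, whereas their hyperrigidity result fails for every monomial ideal of infinite type.
In Section \ref{S:auto} we also remove the continuity hypothesis from their classification theorems, which answers \cite[Question 8.13]{KakSha19}.

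The modules $\F_F$ are modelled on those that Sehnem \cite{Seh19} uses to define strong covariance, with the ideals $K_I$ in place of kernels of left actions.
Norming a tensor algebra by multiplying on the right is an idea from \cite{KatKri06} and \cite[Remark 7.8]{KakSha19}.
Our contribution is the use of the defects.
They annihilate the vacuum in every dilation of the Fock representation, and they also measure the loss of norm under right multiplication.
These two facts give matching lower and upper bounds.

\subsection*{Open Questions}

We solve Problem 2 only for homogeneous ideals, and we do not know a criterion for hyperrigidity over general $A$ and $P$.
It also remains to find a replacement for Theorem \ref{T:main} when $P$ is only left cancellative.

\section{Preliminaries}

\subsection{Dilation theory}

Let $\A$ be an operator algebra that generates a C*-algebra $\mathcal C$.
An ideal of $\mathcal C$ is a \emph{boundary ideal} if the quotient map is completely isometric on $\A$.
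There is a largest one, the \emph{\v{S}ilov ideal}, and the quotient by it is $\cenv(\A)$; see \cite{Ham79} and \cite[Section 4.3]{BleLeM04}.
By unitising and applying the theorems of Arveson and Stinespring, every completely contractive homomorphism $\A\to\B(H)$ is the compression to $H$ of a $*$-representation of $\cenv(\A)$.

Suppose that $\A$ is unital.
A unital $*$-representation of $\mathcal C$ has the \emph{unique extension property} if no other unital completely positive map agrees with it on $\A$.
This property passes to direct sums \cite{Arv11}.
The irreducible representations that have it are the \emph{boundary representations}, and $\A$ is \emph{hyperrigid} in $\mathcal C$ if all unital $*$-representations have it.
If $\mathcal C\subseteq\B(H)$ contains the compacts, then the identity representation is a boundary representation if and only if the quotient map by the compacts is not completely isometric on $\A$ \cite[Theorem 2.1.1]{Arv72}.
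Finally, if $\Psi$ is unital completely positive and $\Psi(tt^*)=\Psi(t)\Psi(t)^*$, then $\Psi(tx)=\Psi(t)\Psi(x)$ for all $x$.

\subsection{Subproduct systems}

Inner products are linear in the second variable.
A bounded module map $y$ between Hilbert $A$-modules satisfies
\begin{equation}\label{eq:paschke}
\sca{y\omega,y\omega}\leq\nor{y}^2\sca{\omega,\omega}
\end{equation}
by \cite{Pas73}.
Consequently $\nor{y\otimes1}=\nor{y}$ when we induce by a faithful representation of $A$.

Fix a cancellative monoid $P$ with unit $e$.
A \emph{subproduct system} $X$ over $P$ consists of non-degenerate C*-correspondences $X(s)$ over a C*-algebra $A=X(e)$, and of adjointable coisometric bimodule maps
\[
U_{s,t}\colon X(s)\otimes_AX(t)\to X(st).
\]
The multiplication $\xi\eta:=U_{s,t}(\xi\otimes\eta)$ is required to be associative, and to be given by the module actions when $s=e$ or $t=e$.
If all $U_{s,t}$ are unitary then $X$ is a \emph{product system}.

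On $\F_X=\bigoplus_{s\in P}X(s)$ define $T_\xi\eta=\xi\eta$ for $\xi\in X(s)$, and write $\phi(a)=T_a$ for $a\in A$.
Let $L_\xi$ denote the map $\eta\mapsto\xi\otimes\eta$.
By left cancellation $T_\xi$ is adjointable, with $\nor{T_\xi}\leq\nor{\xi}$.
Its adjoint equals $L_\xi^*U_{s,t}^*$ on $X(st)$, and vanishes on $X(r)$ for $r\notin sP$.
We have $T_\xi T_\eta=T_{\xi\eta}$, and we set
\[
\A_X=\spn\{T_\xi\mid\xi\in X(s),\ s\in P\}\quad\text{and}\quad\ca(T)=\ca(\A_X).
\]
A \emph{$*$-polynomial} is an element of the $*$-algebra generated by the $T_\xi$.
For $I\subseteq P$ let $Q_I$ be the projection onto $\bigoplus_{t\in I}X(t)$.
An operator is \emph{diagonal} if it commutes with every $Q_I$.
Inequalities between diagonal operators may be checked on each fibre.

\section{The defects of a subproduct system}

\subsection{Defect operators}

For $\xi\in X(s)$ let $D_\xi=\phi(\sca{\xi,\xi})-T_\xi^*T_\xi\in\ca(T)$.
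This operator is diagonal, and for $\beta\in X(t)$ we have
\begin{equation}\label{eq:defect}
\sca{\beta,D_\xi\beta}=\sca{\beta,\sca{\xi,\xi}\beta}-\sca{\xi\beta,\xi\beta}
=\sca{\xi\otimes\beta,(1-U_{s,t}^*U_{s,t})(\xi\otimes\beta)}.
\end{equation}
Hence $D_\xi$ is positive and vanishes on $X(e)$.
We write $\D$ for the convex cone of finite sums of the $D_\xi$.

\begin{lemma}\label{L:defect}
Let $\xi\in X(s)$, $\eta\in X(r)$ and $a\in A$. Then:
\begin{enumerate}
\item[\textup{(i)}] $\phi(a)^*D_\xi\phi(a)=D_{\xi a}$;
\item[\textup{(ii)}] $T_\eta^*\phi(a^*a)T_\eta=\phi(\sca{\eta,a^*a\eta})-D_{a\eta}$;
\item[\textup{(iii)}] $T_\eta^*D_\xi T_\eta\leq\phi(\sca{\eta,D_\xi\eta})+D_{\xi\eta}$;
\item[\textup{(iv)}] if $r=su$ and $\zeta=T_\xi^*\eta\in X(u)$, then $y=T_\zeta-T_\xi^*T_\eta$ satisfies $y^*y\leq\nor{\xi}^2D_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from the definition.
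By item (ii) we get
\[
T_\eta^*D_\xi T_\eta\leq\phi(\sca{\eta,\sca{\xi,\xi}\eta})-T_{\xi\eta}^*T_{\xi\eta}
=\phi(\sca{\eta,\sca{\xi,\xi}\eta}-\sca{\xi\eta,\xi\eta})+D_{\xi\eta},
\]
which is item (iii).

For item (iv) fix $\beta\in X(t)$, and let
\[
W=L_\xi^*(1\otimes U_{u,t})(U_{s,u}^*\otimes1)\colon X(r)\otimes X(t)\to X(ut).
\]
Then $\nor{W}\leq\nor{\xi}$ and $W(\eta\otimes\beta)=T_\zeta\beta$.
Associativity gives $(U_{s,u}^*\otimes1)U_{r,t}^*=(1\otimes U_{u,t}^*)U_{s,ut}^*$.
Since $U_{u,t}$ is a coisometry we obtain $WU_{r,t}^*=L_\xi^*U_{s,ut}^*$, and therefore
\[
y\beta=W(1-U_{r,t}^*U_{r,t})(\eta\otimes\beta).
\]
Thus $\sca{y\beta,y\beta}\leq\nor{\xi}^2\sca{\beta,D_\eta\beta}$ by (\ref{eq:defect}).
This suffices because $y^*y$ is diagonal.
\end{proof}

\subsection{The boundary modules}

We count $\emptyset$ and $P$ among the right ideals of $P$.
If $I$ is a right ideal then so are $rI$ and $r^{-1}I=\{t\mid rt\in I\}$, and $r^{-1}I=P$ exactly when $r\in I$.
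For a family $F$ of right ideals we define $rF$ and $r^{-1}F$ elementwise.

\begin{definition}\label{D:modules}
Set $K_P=A$.
For a right ideal $I\neq P$ let
\[
K_I=\{a\in A\mid\text{for every }\eps>0\text{ there is }D\in\D\text{ with }\phi(a^*a)Q_I\leq D+\eps1\}.
\]
For a finite family $F$ of right ideals let
\[
K_F=\bigcap_{I\in F}K_I\quad\text{and}\quad\F_F=\bigoplus_{r\in P}X(r)K_{r^{-1}F}.
\]
For $x\in M_k(\ca(T))$ we write $\nor{x}_F$ for the norm of the restriction of $x$ to $(\F_F)^k$.
\end{definition}

The set $K_I$ is closed.
It is a left ideal because $(a+b)^*(a+b)\leq2a^*a+2b^*b$ and $(ba)^*ba\leq\nor{b}^2a^*a$, and it is a right ideal by Lemma \ref{L:defect}(i).
The modules $\F_F$ decrease as $F$ increases.

\begin{lemma}\label{L:invariance}
Given a $*$-polynomial $y$ and a finite family $F$, we have $y\F_{F'}\subseteq\F_F$ for all sufficiently large $F'$.
\end{lemma}

\begin{proof}
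Let $\xi\in X(s)$.
Since $(sr)^{-1}I=r^{-1}(s^{-1}I)$ we get $T_\xi\F_{s^{-1}F}\subseteq\F_F$.
Since $(su)^{-1}(sI)=u^{-1}I$ we get $T_\xi^*\F_{sF}\subseteq\F_F$.
The property passes to sums and products.
\end{proof}

The next lemma says that $A$ acts faithfully on $\F_F$ even modulo the defects.
The choice of a maximal subfamily follows Sehnem's argument for product systems \cite{Seh19}.

\begin{lemma}\label{L:faithful}
Let $F$ be a finite family of right ideals, let $a\in A$ be positive, and let $D\in\D$.
Suppose that $\sca{\eta,a\eta}\leq\sca{\eta,D\eta}$ for all $t\in P$ and $\eta\in X(t)K_{t^{-1}F}$.
Then $a=0$.
\end{lemma}

\begin{proof}
Suppose that $a\neq0$.
Call a right ideal $J$ \emph{small} if for every $\eps>0$ there is a $D'\in\D$ with $\phi(a)Q_J\leq D'+\eps1$.
The ideal $P$ is not small, since the defects vanish on $X(e)$.
Hence there is a maximal subfamily $F_0\subseteq F$ whose intersection $J$ is not small, where $J=P$ if $F_0$ is empty.
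Fix $\eps>0$ such that $\phi(a)Q_J\leq D'+\eps1$ fails for every $D'\in\D$.

By maximality $J\cap I$ is small for every $I\in F\setminus F_0$.
Adding finitely many elements of $\D$ gives $D_1=\sum_kD_{\xi_k}\geq D$ such that the diagonal operator $z=\phi(a)-D_1-\eps1$ satisfies
\begin{equation}\label{eq:z}
zQ_{J\cap I}\leq0\qquad\text{for all }I\in F\setminus F_0.
\end{equation}
By the choice of $\eps$ there are $t\in J$ and $\eta\in X(t)$ such that $c=\sca{\eta,z\eta}$ has a non-zero positive part $b=c_+$.

\smallskip
\noindent{\bf Claim.} {\it We have $b\in K_{t^{-1}F}$.}
\smallskip

\noindent{\it Proof of Claim.}
If $I\in F_0$ then $t^{-1}I=P$ and there is nothing to prove.
Let $I\in F\setminus F_0$ and put $Q=Q_{t^{-1}I}$.
Items (ii) and (iii) of Lemma \ref{L:defect}, together with $T_\eta^*T_\eta\leq\phi(\sca{\eta,\eta})$, give
\[
\phi(c)\leq T_\eta^*zT_\eta+D_2\qquad\text{for }D_2=D_{a^{1/2}\eta}+\sum_kD_{\xi_k\eta}.
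\]
The range of $T_\eta Q$ lies in that of $Q_{J\cap I}$.
So (\ref{eq:z}) yields $\phi(c)Q\leq D_2Q\leq D_2$.
Multiplying on both sides by $\phi(b)$ we get $\phi(b^3)Q\leq\phi(b)D_2\phi(b)\in\D$.
Hence $b^{3/2}$, and so $b$, belongs to $K_{t^{-1}I}$.
This proves the claim.

\smallskip
The hypothesis now applies to $\eta b$, and gives
\[
0\leq b^3=\sca{\eta b,z\eta b}\leq\sca{\eta b,(\phi(a)-D)\eta b}\leq0.
\]
This contradicts $b\neq0$.
\end{proof}

\section{The C*-envelope of the tensor algebra}

\subsection{Right multiplication}

First we show that each boundary module norms $\A_X$.
This is the only place where right cancellation is used.

\begin{proposition}\label{P:norming}
For every finite family $F$ of right ideals and every $x\in M_k(\A_X)$ we have $\nor{x}_F=\nor{x}$.
\end{proposition}

\begin{proof}
We may assume that the entries of $x$ are finite sums of the $T_\xi$.
Let $\omega\in(\F_X)^k$ have finitely many non-zero components $\omega_j(s)\in X(s)$, and put $D_\omega=\sum_{j,s}D_{\omega_j(s)}\in\D$.
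For $\eta\in X(t)$ let $\omega\eta$ be obtained by multiplying every component on the right by $\eta$.
Distinct $s$ give distinct $st$, so (\ref{eq:defect}) implies
\begin{equation}\label{eq:right}
\sca{\omega\eta,\omega\eta}=\sca{\eta,(\phi(\sca{\omega,\omega})-D_\omega)\eta}.
\end{equation}
Moreover $x(\omega\eta)=(x\omega)\eta$ by associativity.

Fix such an $\omega$, supported on a finite set $S\subseteq P$.
Put $F'=\bigcup_{s\in S}s^{-1}F$ and $M=\nor{x}_F$.
If $\eta\in X(t)K_{t^{-1}F'}$ then $\omega_j(s)\eta\in X(st)K_{(st)^{-1}F}$, so that $\omega\eta\in(\F_F)^k$.
By (\ref{eq:paschke}) we get
\[
\sca{(x\omega)\eta,(x\omega)\eta}\leq M^2\sca{\omega\eta,\omega\eta}.
\]
Apply (\ref{eq:right}) on both sides and discard $D_\omega$.
For $c=\sca{x\omega,x\omega}-M^2\sca{\omega,\omega}$ we obtain
\[
\sca{\eta,c\eta}\leq\sca{\eta,D_{x\omega}\eta}\qquad\text{for all }t\in P\text{ and }\eta\in X(t)K_{t^{-1}F'}.
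\]
Replacing $\eta$ by $c_+\eta$ shows that Lemma \ref{L:faithful} applies to $F'$, to $a=c_+^3$, and to $D=\phi(c_+)D_{x\omega}\phi(c_+)$.
Therefore $c\leq0$, which gives $\nor{x\omega}\leq M\nor{\omega}$.
\end{proof}

\subsection{Dilations of the Fock representation}

Next we show that a dilation cannot change the action of a $*$-polynomial on a sufficiently small boundary module.

\begin{proposition}\label{P:rigid}
Let $A$ act non-degenerately on a Hilbert space $H$.
Let $\rho$ be a $*$-representation of $\ca(T)$ on a space containing $\F_X\otimes_AH$, such that $\rho(x)$ compresses to $x\otimes1$ for all $x\in\A_X$.
Then for every $*$-polynomial $y$ there is a finite family $F$ such that $\rho(y)=y\otimes1$ on $\F_F\otimes_AH$.
\end{proposition}

\begin{proof}
Identify $H$ with $X(e)\otimes_AH$, and let $h\in H$ and $\xi\in X(s)$.
The projection of $\rho(T_\xi)h$ on $\F_X\otimes_AH$ is $\xi\otimes h$.
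Therefore
\[
0\leq\sca{h,\rho(D_\xi)h}=\nor{\xi\otimes h}^2-\nor{\rho(T_\xi)h}^2\leq0.
\]
It follows that
\begin{equation}\label{eq:vacuum}
\rho(T_\xi)h=\xi\otimes h\quad\text{and}\quad\rho(D)h=0\quad\text{for all }D\in\D.
\end{equation}
In particular $\rho(T_\xi)(\eta\otimes h)=\rho(T_{\xi\eta})h=\xi\eta\otimes h$ for $\eta\in X(r)$.
This settles the case $y=T_\xi$.

For $y=T_\xi^*$ we take $F=\{sP\}$.
Let $\eta\in X(r)$.
If $r\in sP$ and $\zeta=T_\xi^*\eta$, then Lemma \ref{L:defect}(iv) and (\ref{eq:vacuum}) give
\[
\rho(T_\xi^*)(\eta\otimes h)=\rho(T_\xi^*T_\eta)h=\rho(T_\zeta)h=T_\xi^*\eta\otimes h.
\]
If $r\notin sP$ then $I=r^{-1}(sP)$ is a proper right ideal.
Let $a\in K_I$ and put $w=T_\xi^*T_\eta\phi(a)$.
Since $w$ vanishes on $X(t)$ for $t\notin I$, we have
\[
w^*w\leq\nor{\xi}^2\nor{\eta}^2\phi(a^*a)Q_I.
\]
So for every $\eps>0$ there is a $D\in\D$ with $w^*w\leq D+\eps1$.
Now (\ref{eq:vacuum}) forces $\rho(w)h=0$, that is,
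\[
\rho(T_\xi^*)(\eta a\otimes h)=0=T_\xi^*(\eta a)\otimes h.
\]
This settles the case $y=T_\xi^*$.
The conclusion passes to sums, and it passes to products by Lemma \ref{L:invariance}.
\end{proof}

\subsection{The \v{S}ilov ideal}

\begin{theorem}\label{T:main}
Let $X$ be a subproduct system over a cancellative monoid $P$, and let $\pi\colon\ca(T)\to\cenv(\A_X)$ be the canonical $*$-epimorphism.
Then
\[
\nor{\pi(x)}=\inf_F\nor{x}_F\qquad\text{for all }x\in\ca(T),
\]
where $F$ runs over the finite families of right ideals of $P$.
In particular the \v{S}ilov ideal of $\A_X$ consists of the $x$ with $\inf_F\nor{x}_F=0$.
\end{theorem}

\begin{proof}
Let $N(x)=\inf_F\nor{x}_F=\lim_F\nor{x}_F$.
This is a seminorm dominated by the norm.
If $y$ is a $*$-polynomial then Lemma \ref{L:invariance} gives $\nor{xy}_{F'}\leq\nor{x}_F\nor{y}_{F'}$ for large $F'$.
Hence $N$ is submultiplicative.
Furthermore $\nor{x}_F^2\leq\nor{x^*x}_F$, so that $N(x)^2\leq N(x^*x)\leq N(x^*)N(x)$.
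Thus $N$ is a C*-seminorm, and it is the quotient norm by its kernel $\mathcal S$.

For $x\in M_k(\A_X)$ and $w\in M_k(\mathcal S)$, Proposition \ref{P:norming} gives
\[
\nor{x+w}\geq\lim_F\big(\nor{x}_F-\nor{w}_F\big)=\nor{x}.
\]
So $\mathcal S$ is a boundary ideal, and $\nor{\pi(x)}\leq N(x)$ for all $x\in\ca(T)$.

Conversely let $A$ act faithfully and non-degenerately on $H$.
The representation $x\mapsto x\otimes1$ of $\A_X$ on $\F_X\otimes_AH$ dilates to a $*$-representation $\rho$ of $\ca(T)$ that factors through $\pi$.
For a $*$-polynomial $y$ choose $F$ as in Proposition \ref{P:rigid}.
Then $\nor{\pi(y)}\geq\nor{\rho(y)}\geq\nor{y}_F\geq N(y)$, and density completes the proof.
\end{proof}

\begin{remark}\label{R:constructible}
The lower bound uses only the right ideals obtained from $P$ by the operations $I\mapsto sI$ and $I\mapsto s^{-1}I$.
Hence the infimum may be restricted to families of constructible right ideals in the sense of Li \cite{Li12}.
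\end{remark}

\begin{example}\label{E:cancel}
Right cancellation cannot be omitted.
Let $P$ be generated by $g$ and $u$ subject to $g^2=e$ and $gu=u$.
Its elements are the $u^n$ and the $u^ng$, and it is left cancellative.
Take $X(s)=\bC$ for all $s$, so that $\F_X=\ell^2(P)$ and all defects vanish.
For $F=\{uP\}$ we get $\F_F=\ell^2(uP)$, on which $T_g$ is the identity.
Thus $1-T_g\in\A_X$ has norm $2$, whereas $\nor{1-T_g}_F=0$.
\end{example}

\section{Subproduct systems over $\bZ_+$}

Let $P=\bZ_+$.
We may take $X$ to be standard \cite{ShaSol09}.
That is, $X(n)$ is the range of a projection $p_n$ on $E^{\otimes n}$ for $E=X(1)$, we have $X(m+n)\subseteq X(m)\otimes X(n)$, and $U_{m,n}$ is the restriction of $p_{m+n}$.
Write $Q_n$ for the projection onto $X(n)$, and $Q_{\geq n}$ for $Q_{n+\bZ_+}$.
Viselter \cite{Vis12} defines $\O(X)=\ca(T)/\V$ for the ideal
\[
\V=\{x\in\ca(T)\mid\lim_n\nor{xQ_n}=0\}.
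\]
Every $x\in\V$ satisfies $\lim_n\nor{xQ_{\geq n}}=0$.
Indeed its Fourier coefficients for the gauge action satisfy $\nor{x_jQ_{\geq n}}\leq\sup_{m\geq n}\nor{xQ_m}$, and $x$ is the limit of its Fej\'er means.

We set $K_X=K_{1+\bZ_+}$.
This ideal is determined on the first fibre.

\begin{lemma}\label{L:KX}
An element $a$ is in $K_X$ if and only if for every $\eps>0$ there is a $D\in\D$ with $\phi(a^*a)|_E\leq D|_E+\eps1$.
If $A$ and $E$ are finite dimensional then $K_X$ is the kernel of the left action on
\[
V_X=\{v\in E\mid X(n)\otimes v\subseteq X(n+1)\text{ for all }n\}.
\]
\end{lemma}

\begin{proof}
Let $\xi\in X(n)$ and $m\geq1$.
Since $p_{n+m}\leq p_{n+1}\otimes1$, equation (\ref{eq:defect}) shows that $D_\xi|_{X(m)}$ dominates the compression of $D_\xi|_E\otimes1$ to $X(m)\subseteq E\otimes X(m-1)$.
Hence an inequality on $E$ as in the statement passes to every $X(m)$ with $m\geq1$.
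The converse follows by restriction.

By (\ref{eq:defect}) the common kernel of the $D|_E$ is $V_X$, so $K_X$ annihilates $V_X$.
In the finite dimensional case some $D|_E$ has kernel exactly $V_X$.
A multiple of it dominates the projection onto $V_X^\perp$, and hence a multiple dominates $\phi(a^*a)|_E$ whenever $aV_X=0$.
\end{proof}

\begin{theorem}\label{T:N}
Let $X$ be a subproduct system over $\bZ_+$.
Then
\[
\nor{\pi(x)}=\max\Big\{\nor{x|_{\F_XK_X}},\ \lim_n\nor{xQ_{\geq n}}\Big\}\qquad\text{for all }x\in\ca(T),
\]
and the \v{S}ilov ideal of $\A_X$ is $\{x\in\V\mid x\F_XK_X=0\}$.
Hence there are canonical $*$-epimorphisms
\[
\ca(T)\longrightarrow\cenv(\A_X)\longrightarrow\O(X).
\]
The first is injective if $K_X=A$, and the second is injective if and only if $K_X=(0)$.
In particular, if $A$ is simple then $\cenv(\A_X)$ is $\ca(T)$ or $\O(X)$.
\end{theorem}

\begin{proof}
The right ideals $\emptyset$ and $\bZ_+$ impose no condition, so it suffices to use the families $F_n=\{k+\bZ_+\mid1\leq k\leq n\}$.
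Since $K_X\subseteq K_{k+\bZ_+}$ for all $k$, we get
\[
\F_{F_n}=\bigoplus_{r<n}X(r)K_X\oplus\bigoplus_{r\geq n}X(r).
\]
Let $A$ act faithfully and non-degenerately on $H$, and put $H_1=\overline{K_XH}$.
Then
\[
\F_{F_n}\otimes_AH=(\F_X\otimes_AH_1)\oplus(Q_{\geq n}\F_X\otimes_AH_1^\perp).
\]
The operator $x\otimes1$ preserves both $\F_X\otimes_AH_1$ and $\F_X\otimes_AH_1^\perp$.
So $\nor{x}_{F_n}$ is at most the maximum of $\nor{x|_{\F_XK_X}}$ and $\nor{xQ_{\geq n}}$.
The reverse inequality is clear, and the formula follows from Theorem \ref{T:main}.

It remains to show that the second map is not injective when $K_X\neq(0)$.
Choose a positive $a\in K_X$ of norm one, and $D\in\D$ with $\phi(a^2)Q_{\geq1}\leq D+\frac12$.
For $f(t)=\max\{t-\frac12,0\}$ we have
\[
f(\phi(a^2)-D)=\phi(f(a^2))Q_0.
\]
This element is in $\V$, and it does not vanish on $K_X\subseteq X(0)$.
\end{proof}

\section{Homogeneous and monomial ideals}

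Let $\I$ be a homogeneous ideal of $\bC\sca{x}=\bC\sca{x_1,\dots,x_d}$.
As usual we assume that $\I$ has no non-zero elements of degree at most one.
We identify the homogeneous polynomials of degree $n$ with $(\bC^d)^{\otimes n}$, so that the monomials form the orthonormal basis $\{e_\mu\}$.
The subproduct system $X$ of $\I$ has $A=\bC$ and $X(n)=(\bC^d)^{\otimes n}\ominus\I$.
Write $T_i=T_{e_i}$ and $T_\mu=T_{\mu_1}\cdots T_{\mu_n}$.

Since $Q_0=1-\sum_iT_iT_i^*$, the rank one operators $T_\mu Q_0T_\nu^*$ belong to
\[
\E_X=\spn\,\A_X\A_X^*.
\]
Hence $\V=\K(\F_X)\subseteq\E_X$.
Let $q\colon\ca(T)\to\ca(T)/\K(\F_X)$ be the quotient map.
When $\I$ is monomial we write $\Lambda^*$ for the set of \emph{allowable} words, namely those whose monomial is not in $\I$.
The other words are \emph{forbidden}, and $\I$ is \emph{of finite type} if there are finitely many minimal forbidden words.

\subsection{The dichotomy}

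\begin{theorem}\label{T:dichotomy}
Let $X$ be the subproduct system of a homogeneous ideal $\I$.
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\cenv(\A_X)\simeq\ca(T)/\K(\F_X)$ canonically;
\item[\textup{(ii)}] $q|_{\A_X}$ is completely isometric;
\item[\textup{(iii)}] there is a unit vector $v\in\bC^d$ with $X(n)\otimes v\subseteq X(n+1)$ for all $n$;
\item[\textup{(iv)}] there is a hyperplane $W$ of linear forms such that $\I$ is generated by a subset of the left ideal $\bC\sca{x}W$.
\end{enumerate}
If they fail then $\cenv(\A_X)\simeq\ca(T)$, and the identity representation is a boundary representation.
\end{theorem}

\begin{proof}
By Lemma \ref{L:KX} we have $K_X=(0)$ if item (iii) holds, and $K_X=\bC$ otherwise.
Theorem \ref{T:N} and Arveson's boundary theorem then give everything except the equivalence with item (iv).

Fix a unit vector $v$ and let $W=v^\perp$.
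Every polynomial has a unique decomposition $f=f(0)+g+(\partial f)v$ with $g\in\bC\sca{x}W$.
For $\xi\in X(n)$ and $f$ homogeneous of degree $n+1$ we have $\sca{\xi\otimes v,f}=\sca{\xi,\partial f}$.
So item (iii) holds for $v$ exactly when $\partial\I\subseteq\I$.
In that case $f\in\I$ implies $g\in\I$, and induction on the degree shows that $\I\cap\bC\sca{x}W$ generates $\I$.
Conversely $\partial(agb)=ag\,\partial b$ for $g\in\bC\sca{x}W$ and all polynomials $a,b$.
Thus item (iv) implies $\partial\I\subseteq\I$.
\end{proof}

\begin{corollary}\label{C:monomial}
Let $\I$ be any monomial ideal.
If $\Lambda^*i\subseteq\Lambda^*$ for some letter $i$ then $\cenv(\A_X)\simeq\ca(T)/\K(\F_X)$, and otherwise $\cenv(\A_X)\simeq\ca(T)$.
In both cases $\cenv(\A_X)$ is the Cuntz-Pimsner algebra of the C*-correspondence $E_\I$ associated with $\I$ in \cite[Definition 5.1]{KakSha19}.
\end{corollary}

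\begin{proof}
For an allowable word $\mu$ of length $n$, we have $e_\mu\otimes v\in X(n+1)$ if and only if $\mu i$ is allowable whenever $v_i\neq0$.
So Theorem \ref{T:dichotomy} gives the first assertion.
By \cite[Propositions 5.8 and 6.4]{KakSha19}, the algebra $\O_{E_\I}$ is $\ca(T)/\K(\F_X)$ if such a letter exists, and $\ca(T)$ otherwise.
\end{proof}

\subsection{Boundary representations}

An irreducible representation of $\ca(T)$ is equivalent to the identity representation or vanishes on $\K(\F_X)$.
Theorem \ref{T:dichotomy} and the boundary theorem settle the first case.
For the second, define $G$ and $G_n$ in $M_d(\ca(T))$ by
\[
G=[T_i^*T_j]\quad\text{and}\quad G_n=\Big[\sum_{|\mu|=|\nu|=n}\sca{e_{i\mu},p_{n+1}e_{j\nu}}\,T_\mu T_\nu^*\Big].
\]
They act on $\bC^d\otimes\F_X$ and preserve each $\bC^d\otimes X(m)$.
On this space $G$ is $p_{m+1}$.
For $m\geq n$ we have $\omega=\sum_{|\mu|=n}e_\mu\otimes T_\mu^*\omega$ for all $\omega\in X(m)$, and so $G_n$ is the compression of $p_{n+1}\otimes1$.
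Consequently
\begin{equation}\label{eq:G}
q(G)\leq q(G_{n+1})\leq q(G_n)\quad\text{and}\quad\nor{q(G_n-G)}=\gamma_n^2,
\end{equation}
where
\[
\gamma_n=\limsup_{m\to\infty}\nor{(p_{n+1}\otimes1)(1\otimes p_m)-p_{m+1}}
\]
and the norm is taken on $(\bC^d)^{\otimes(m+1)}$.
Norms of this form are familiar from the study of spectral gaps of spin chains \cite{Nac96}.
The maps $\Psi_N$ in the next proof are averaged versions of Popescu's Poisson transform \cite{Pop99}.

\begin{proposition}\label{P:uep}
Let $\rho\colon\ca(T)\to\B(H)$ be a unital $*$-representation that vanishes on $\K(\F_X)$.
\begin{enumerate}
\item[\textup{(i)}] A unital completely positive map that agrees with $\rho$ on $\A_X$ agrees with $\rho$ on $\E_X$.
\item[\textup{(ii)}] The representation $\rho$ has the unique extension property if and only if $\rho(G_n)\to\rho(G)$ strongly.
\item[\textup{(iii)}] In that case each $\rho(x)$ is the weak operator limit of a bounded sequence in $\rho(\E_X)$.
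\end{enumerate}
\end{proposition}

\begin{proof}
Put $S_i=\rho(T_i)$, so that $\sum_iS_iS_i^*=1$.
Let $\Psi$ be a map as in item (i).
The Schwarz inequality gives $\Psi(T_iT_i^*)\geq S_iS_i^*$, and summing over $i$ forces equality.
Hence $\Psi(T_\mu T_\nu^*)=S_\mu S_\nu^*$, which proves item (i).
In particular $\Psi$ vanishes on $\K(\F_X)$, and $\Psi(G)\leq\Psi(G_n)=\rho(G_n)$ by (\ref{eq:G}).
If $\rho(G_n)\to\rho(G)$ then $\Psi(T_i^*T_i)\leq S_i^*S_i$, and again equality holds.
So every $T_i$ is in the multiplicative domain of $\Psi$, and $\Psi=\rho$.

Conversely suppose that $\rho$ has the unique extension property.
Define isometries $V_nh=\sum_{|\mu|=n}e_\mu\otimes S_\mu^*h$.
They take values in $X(n)\otimes H$ because $f(S_1,\dots,S_d)=0$ for $f\in\I$, and they satisfy $(T_i^*\otimes1)V_n=V_{n-1}S_i^*$.
Let
\[
W_N=N^{-1/2}\sum_{n=N}^{2N-1}V_n\quad\text{and}\quad\Psi_N(x)=W_N^*(x\otimes1)W_N.
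\]
Each $W_N\colon H\to\F_X\otimes H$ is an isometry, and $\nor{(T_i^*\otimes1)W_N-W_NS_i^*}\leq2N^{-1/2}$.
Therefore $\Psi_N(T_\mu)\to S_\mu$ for every $\mu$.
Every point-weak* cluster point of the unital completely positive maps $\Psi_N$ thus equals $\rho$.
So $\Psi_N(x)\to\rho(x)$ in the weak operator topology for all $x$.
Each $\Psi_N(x)$ is a finite linear combination of the $S_\mu S_\nu^*$, which proves item (iii).
Finally $V_n^*(T_i^*T_j\otimes1)V_n$ is the $(i,j)$-entry of $\rho(G_n)$, whence
\[
\Psi_N(G)=\frac1N\sum_{n=N}^{2N-1}\rho(G_n).
\]
So the strong limit of the decreasing sequence $\rho(G_n)$ is $\rho(G)$.
\end{proof}

\subsection{Hyperrigidity}

\begin{theorem}\label{T:hyper}
Let $X$ be the subproduct system of a homogeneous ideal $\I$.
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\A_X$ is hyperrigid in $\cenv(\A_X)$;
\item[\textup{(ii)}] $q(\A_X)$ is hyperrigid in $\ca(T)/\K(\F_X)$;
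\item[\textup{(iii)}] $\ca(T)=\spn\,\A_X\A_X^*$;
\item[\textup{(iv)}] $\lim_n\gamma_n=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{P:uep}(i), item (ii) holds if and only if every unital $*$-representation of $\ca(T)$ that vanishes on $\K(\F_X)$ has the unique extension property.

Items (i) and (ii) coincide when $\cenv(\A_X)$ is the quotient by the compacts.
Otherwise $\cenv(\A_X)\simeq\ca(T)$ and the identity representation is a boundary representation.
Every representation of $\ca(T)$ is the direct sum of a multiple of the identity and of one that vanishes on $\K(\F_X)$.
So the two items are equivalent in this case as well.

The implications [(iii) $\Rightarrow$ (ii)] and [(iv) $\Rightarrow$ (ii)] follow from Proposition \ref{P:uep} and (\ref{eq:G}).
Suppose that item (ii) holds, and apply Proposition \ref{P:uep} to the universal representation of $\ca(T)/\K(\F_X)$.
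Then $q(G_n-G)$ decreases to zero on every state, and Dini's theorem gives item (iv).
Moreover every $q(x)$ is in the weak closure of $q(\E_X)$, and hence in its norm closure.
Since $\E_X$ is closed and contains $\K(\F_X)$, item (iii) follows.
\end{proof}

\begin{corollary}\label{C:finite}
A monomial ideal satisfies the conditions of Theorem \ref{T:hyper} if and only if it is of finite type.
\end{corollary}

\begin{proof}
The projections $p_n$ are diagonal in the basis of words.
So the norm in the definition of $\gamma_n$ is $1$ if there is a forbidden word of length $m+1$ whose first $n+1$ letters and last $m$ letters form allowable words, and it is $0$ otherwise.
Such a word begins with a minimal forbidden word of length greater than $n+1$.
Hence $\gamma_n=0$ for large $n$ when $\I$ is of finite type.
On the other hand every minimal forbidden word of length $m+1>n+1$ is such a word.
If there are infinitely many of them then $\gamma_n=1$ for all $n$.
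\end{proof}

Hyperrigidity in the finite type case is due to Kakariadis and Shalit \cite[Proposition 7.5]{KakSha19}.
Corollaries \ref{C:monomial} and \ref{C:finite} answer both parts of their Question 7.10.
They also leave open, before their Theorem 7.11, whether $\ca(T)=\E_X$ always holds.
We see that it does not.

\begin{example}
Suppose that $\I$ contains the commutators.
Kennedy and Shalit \cite{KenSha15} relate hyperrigidity in this case to Arveson's essential normality conjecture, for which proofs were recently given by Bruce and Dor-On \cite{BruDor26} and by Ding, Fang and Tang \cite{DFT26}.
By their result $q(\ca(T))$ is commutative, so the conditions of Theorem \ref{T:hyper} hold.

This does not extend to finitely generated ideals in noncommuting variables.
Let $\I=\sca{yz-zy,\ xz}$ in $\bC\sca{x,y,z}$, and consider the unit vector
\[
w_m=m^{-1/2}\sum_{k=0}^{m-1}y^kzy^{m-1-k}\in X(m).
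\]
All $xy^kzy^l$ are in $\I$, so $p_{m+1}(x\otimes w_m)=0$.
However $xy^n\in X(n+1)$, since every monomial that occurs in an element of $\I$ contains $z$.
Thus $\nor{(p_{n+1}\otimes1)(x\otimes w_m)}^2=(m-n)/m$.
Hence $\gamma_n=1$ for all $n$, and $\A_X$ is not hyperrigid.
\end{example}

\section{Algebraic isomorphisms}\label{S:auto}

Kakariadis and Shalit classify the algebras $\A_X$ of homogeneous ideals, and the tensor algebras $\T_{E_\I}^+$ of monomial ideals, up to bounded isomorphisms.
They prove automatic continuity under a condition on the allowable words \cite[Proposition 8.16]{KakSha19}.
For isomorphisms no condition is needed.
This section is independent of the previous ones.

\begin{theorem}\label{T:auto}
Let $\A$ be either $\A_X$ for a homogeneous ideal, or $\T_{E_\I}^+$ for a monomial ideal.
Then every complete algebra norm $\nor{\cdot}'$ on $\A$ is equivalent to the operator norm.
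\end{theorem}

\begin{proof}
In both cases $\A$ is generated by elements $t_1,\dots,t_d$ of degree one and by a unital commutative C*-algebra $C=C(\Omega)$ in degree zero.
Let $\Phi\colon\A\to C$ be the homomorphism given by the zeroth Fourier coefficient.
Let $M_n$ be the ideal of elements whose Fourier coefficients of degree less than $n$ vanish.

We claim that $M_1=\sum_it_i\A$.
In $\T_{E_\I}^+$ the $t_i$ are partial isometries with orthogonal ranges and $t_i^*t_i\in C$.
So for $x\in M_1$ we have $x=\sum_it_i(t_i^*x)$ and $t_i^*x\in\A$, first for polynomials and then by continuity.
Taking $\I=(0)$ covers the noncommutative disc algebra, of which every $\A_X$ is a quotient \cite[Proposition 3.1]{KakSha19}.
This proves the claim, and by iterating it we get
\begin{equation}\label{eq:M}
M_n=\sum_{|\mu|=n}t_\mu\A\quad\text{and}\quad\A=\sum_{|\mu|<n}t_\mu C+M_n.
\end{equation}

\smallskip
\noindent{\bf Claim 1.} {\it Every $M_n$ is closed for $\nor{\cdot}'$.}
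\smallskip

\noindent{\it Proof of Claim 1.}
Characters of a Banach algebra are contractive, so $\nor{\Phi(x)}\leq\nor{x}'$.
Hence $M_1$ is closed.
If $M_n$ is closed then $(x_\mu)\mapsto\sum_{|\mu|=n}t_\mu x_\mu$ is an open map onto $M_n$ for $\nor{\cdot}'$.
The preimage of $M_{n+1}$ is given by the closed condition $\sum_\mu t_\mu\Phi(x_\mu)=0$.
So $M_{n+1}$ is closed.

\smallskip
\noindent{\bf Claim 2.} {\it The canonical homomorphism $\theta\colon(C,\nor{\cdot})\to(\A/M_n,\nor{\cdot}')$ is continuous.}
\smallskip

\noindent{\it Proof of Claim 2.}
By the theorem of Bade and Curtis \cite{BadCur60}, there is a finite set $Z\subseteq\Omega$ such that $\theta$ is bounded on the ideal $J$ of functions that vanish near $Z$.
Let $\theta_0$ be the continuous extension of $\theta|_J$ to $\overline J$, and put $\nu=\theta-\theta_0$ on $\overline J$.
For $f\in\overline J$ and $g\in J$ we have $\theta(f)\theta_0(g)=\theta_0(fg)$.
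Thus $\nu(\overline J)$ annihilates $\theta_0(\overline J)$, and $\nu$ is multiplicative.
Continuity of $\Phi$ gives $\Phi\nu=0$, so $\nu$ takes values in $M_1/M_n$.
Every positive element of $\overline J$ is an $n$-th power in $\overline J$, and therefore $\nu=0$.
So $\theta$ is continuous on a closed subspace of finite codimension, and hence on $C$.

\smallskip
Now consider the map $(a_\mu)\mapsto\sum_{|\mu|<n}t_\mu a_\mu+M_n$ on tuples from $C$.
By (\ref{eq:M}) it is open onto $(\A/M_n,\nor{\cdot})$, and by Claim 2 it is continuous into $(\A/M_n,\nor{\cdot}')$.
Hence the quotient map $(\A,\nor{\cdot})\to(\A/M_n,\nor{\cdot}')$ is continuous.
Since $\bigcap_nM_n=(0)$, the closed graph theorem completes the proof.
\end{proof}

\begin{corollary}
The algebras $\A_X$ and $\A_Y$ of two homogeneous ideals are algebraically isomorphic if and only if $X$ and $Y$ are similar.
The algebras $\T_{E_\I}^+$ and $\T_{E_{\mathcal J}}^+$ of two monomial ideals are algebraically isomorphic if and only if their quantised dynamics are $Q$-$P$-locally piecewise conjugate in the sense of \cite[Definition 8.6]{KakSha19}.
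\end{corollary}

\begin{proof}
These statements with ``boundedly'' in place of ``algebraically'' are in \cite[Theorem 3.4(ii) and Corollary 8.12]{KakSha19}.
By Theorem \ref{T:auto} every algebraic isomorphism is bounded.
\end{proof}

\section{Comparison with other constructions}

\subsection{Product systems}

For a product system all defects vanish, and $K_I=\bigcap_{t\in I}\ker(\phi|_{X(t)})$ for $I\neq P$.
If $P$ lies in a group and $F$ consists of ideals of the form $P\cap gP$, then $\F_F$ is the module of Sehnem \cite{Seh19}.
In \cite{Seh22} she identifies the C*-envelope with the reduced cross sectional algebra of the resulting Fell bundle.
Theorem \ref{T:main} gives the norm of this algebra on all of $\ca(T)$, and its proof uses no coaction.

The theorem therefore also covers product systems over cancellative monoids that do not embed in a group.
For instance, if $X(s)=\bC$ for all $s$ then $\A_X$ is generated by the left regular representation of $P$, and
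\[
\F_F=\ell^2\big(\{r\in P\mid\text{for each }I\in F\text{ either }r\in I\text{ or }rP\cap I=\emptyset\}\big).
\]
For right LCM monoids the C*-envelope of this algebra was identified in \cite{BBD23}.

\subsection{Coefficient algebras that are not simple}

For a single C*-correspondence $K_X$ is the kernel of the left action on $E$.
By \cite{KatKri06} the formula of Theorem \ref{T:N} is then the norm of Katsura's Cuntz-Pimsner algebra.
For a general subproduct system $K_X$ may be non-zero even when all left actions are faithful, and this is why $\O(X)$ can be too small.
By Theorem \ref{T:N}, a C*-envelope strictly between $\ca(T)$ and $\O(X)$ requires $(0)\neq K_X\neq A$.
The examples of Dor-On and Markiewicz \cite{DorMar17} thus show that simplicity of $A$ cannot be omitted from the dichotomy.

\begin{thebibliography}{BadCur60}

\bibitem[Arv69]{Arv69} W. Arveson, \emph{Subalgebras of C*-algebras}, Acta Math. 123 (1969).

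\bibitem[Arv72]{Arv72} W. Arveson, \emph{Subalgebras of C*-algebras II}, Acta Math. 128 (1972).

\bibitem[Arv11]{Arv11} W. Arveson, \emph{The noncommutative Choquet boundary II: hyperrigidity}, Israel J. Math. 184 (2011).

\bibitem[BadCur60]{BadCur60} W.G. Bade and P.C. Curtis, \emph{Homomorphisms of commutative Banach algebras}, Amer. J. Math. 82 (1960).

\bibitem[BleLeM04]{BleLeM04} D.P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules}, Oxford University Press, 2004.

\bibitem[BBD23]{BBD23} K.A. Brix, C. Bruce and A. Dor-On, \emph{Normal coactions extend to the C*-envelope}, arXiv:2309.04817.

\bibitem[BruDor26]{BruDor26} C. Bruce and A. Dor-On, \emph{A proof of the Arveson-Douglas conjecture}, arXiv:2611.37464.

\bibitem[DRS11]{DRS11} K.R. Davidson, C. Ramsey and O.M. Shalit, \emph{The isomorphism problem for some universal operator algebras}, Adv. Math. 228 (2011).

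\bibitem[DFT26]{DFT26} L. Ding, X. Fang and X. Tang, \emph{The homogeneous Arveson-Douglas theorem}, arXiv:2611.41335.

\bibitem[DGP26]{DGP26} A. Dor-On, I. Gekhtman and P. Prudnikov, \emph{Space-time boundaries for random walks and their application to operator algebras}, arXiv:2603.05967.

\bibitem[DorMar17]{DorMar17} A. Dor-On and D. Markiewicz, \emph{C*-envelopes of tensor algebras arising from stochastic matrices}, Integral Equations Operator Theory 88 (2017).

\bibitem[Ham79]{Ham79} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. 15 (1979).

\bibitem[KakSha19]{KakSha19} E.T.A. Kakariadis and O.M. Shalit, \emph{Operator algebras of monomial ideals in noncommuting variables}, J. Math. Anal. Appl. 472 (2019). Numbering as in arXiv:1501.06495.

\bibitem[KatKri06]{KatKri06} E.G. Katsoulis and D.W. Kribs, \emph{Tensor algebras of C*-correspondences and their C*-envelopes}, J. Funct. Anal. 234 (2006).

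\bibitem[Kat04]{Kat04} T. Katsura, \emph{On C*-algebras associated with C*-correspondences}, J. Funct. Anal. 217 (2004).

\bibitem[KenSha15]{KenSha15} M. Kennedy and O.M. Shalit, \emph{Essential normality, essential norms and hyperrigidity}, J. Funct. Anal. 268 (2015).

\bibitem[Li12]{Li12} X. Li, \emph{Semigroup C*-algebras and amenability of semigroups}, J. Funct. Anal. 262 (2012).

\bibitem[Nac96]{Nac96} B. Nachtergaele, \emph{The spectral gap for some spin chains with discrete symmetry breaking}, Comm. Math. Phys. 175 (1996).

\bibitem[Pas73]{Pas73} W.L. Paschke, \emph{Inner product modules over B*-algebras}, Trans. Amer. Math. Soc. 182 (1973).

\bibitem[Pop99]{Pop99} G. Popescu, \emph{Poisson transforms on some C*-algebras generated by isometries}, J. Funct. Anal. 161 (1999).

\bibitem[Seh19]{Seh19} C.F. Sehnem, \emph{On C*-algebras associated to product systems}, J. Funct. Anal. 277 (2019).

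\bibitem[Seh22]{Seh22} C.F. Sehnem, \emph{C*-envelopes of tensor algebras of product systems}, J. Funct. Anal. 283 (2022).

\bibitem[ShaSol09]{ShaSol09} O.M. Shalit and B. Solel, \emph{Subproduct systems}, Doc. Math. 14 (2009).

\bibitem[Vis12]{Vis12} A. Viselter, \emph{Cuntz-Pimsner algebras for subproduct systems}, Internat. J. Math. 23 (2012).

\end{thebibliography}

\end{document}
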